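\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cb}{\binom{2n}{n}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Ap\'ery-like sums of arbitrary length]{Jacobi polynomials and congruences for Ap\'ery-like sums of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>3$ be a prime and $N=2n+1$. We compare the sums
$\sum_{k=0}^{n}\binom{2k}{k}t^k/(2k+1)^{d+1}$ and $\sum_{k=1}^{n}\binom{2k}{k}t^k/k^d$
with the corresponding sums for $pN$. For $d=0,1$ we obtain congruences modulo
$(pN)^{3-d}\cb$, extending the known case $N=1$. They are the beginning of exact expansions
valid for every $d$. For the first sum with $t=(-1)^d/16$ and $p>7$, the modulus rises to $(pN)^{7-d}\cb$.
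\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's series for $\zeta(2)$ and $\zeta(3)$ have two companions with the central binomial
coefficient in the numerator (see Leshchiner \cite{Le}):
$$
\sum_{k=0}^{\infty}\frac{\binom{2k}{k}}{16^k(2k+1)}=\frac{\pi}{3},\qquad
\sum_{k=0}^{\infty}\frac{\binom{2k}{k}}{(-16)^k(2k+1)^2}=\frac{\pi^2}{10}.
$$
We study partial sums of series of this kind. Throughout, $p$ is an odd prime,
$\chi=(-1)^{(p-1)/2}$, $N=2n+1$ is a positive odd integer, and
$$
S_d(N;t)=\sum_{k=0}^{n}\frac{\binom{2k}{k}t^k}{(2k+1)^{d+1}},\quad
T_d(N;t)=\sum_{k=1}^{n}\frac{\binom{2k}{k}t^k}{k^d},\quad
U(N;t)=\sum_{k=0}^{n}\binom{2k}{k}t^k .
$$

Z.-W.~Sun \cite{S1} found $S_d(p;t)$ modulo $p^{2-d}$ for $d=0,1$ and several values of $t$.
Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and Tauraso \cite{HHT} determined $S_d(p;t)$ and
$T_d(p;t)$ modulo $p^{3-d}$ for $d=0,1$ and general $t$, and $S_d(p;(-1)^d/16)$ modulo $p^{5-d}$.
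(Both papers omit the last term of $S_d$, which is given by \eqref{morley} below.)
For expansions of related sums of length $p$ in multiple harmonic sums, see Rosen \cite{Ro}.

Less is known about longer sums, for which the modulus should grow with the length.
Sun evaluated $U(p^r;t)$ modulo $p^2$ in \cite{S2}. He conjectured in \cite{S3} (see also \cite{GZ}) that
\begin{equation}\label{sun}
U(p^r;t)\equiv\left(\frac{1-4t}{p}\right)U(p^{r-1};t)\pmod{p^{2r}}\qquad\text{for } t=\tfrac18,\ \tfrac1{16}.
\end{equation}
Zhang and Pan \cite{ZP} proved congruences of this strength for the other natural truncation,
$k<mp^r$, at $t=1,1/2,1/3,1/4$. Dwork's general congruences \cite{Dw}, adapted to half-length
truncations in \cite{KL}, have modulus $p^r$. For other families, Beukers and Vlasenko \cite{BV}
showed that an ``excellent'' lift of Frobenius can double the exponent.

Here we extend the results of \cite{HHT} to all lengths. Let $u_k,v_k$ be the Lucas polynomials:
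if $x=\eta+\eta^{-1}$, then $v_k(x)=\eta^k+\eta^{-k}$ and $u_k(x)=(\eta^k-\eta^{-k})/(\eta-\eta^{-1})$.
Let $w$ be the Jacobi polynomial $P^{(1/2,-1/2)}_{(p-1)/2}$, normalized by $w(1)=p$.
With $16t=x^2$, put
$$
\alpha=w(1-8t)=\chi\,v_p(x)/x,\qquad \beta=\chi\,w(8t-1)=\chi\,u_p(x),\qquad \tau=t\alpha^2 .
$$
The polynomials $\alpha$ and $\beta$ are the main terms in \cite[Theorem~2]{HHT}. We show that they
also supply the right lift of Frobenius, namely $t\mapsto\tau$. For $p>3$ and every $N$,
\begin{equation}\label{main}
S_0(pN;t)\equiv\frac{\alpha}{p}\,S_0(N;\tau),\quad U(pN;t)\equiv\beta\,U(N;\tau)
\quad\Bigl(\operatorname{mod}\ (pN)^2\cb\Bigr)
\end{equation}
coefficientwise in $t$, and this modulus is exact. The next term gives congruences modulo
$(pN)^3\cb$, of which \cite[Theorem~2]{HHT} is the case $N=1$.

Section~\ref{s2} collects the $p$-adic tools. In Section~\ref{s3} we prove an exact expansion in
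powers of $N$ for every $d$. Its coefficients are explicit convergent series in $1/t$; for $d=0,1$
we evaluate the first of them by polylogarithms. Section~\ref{s4} treats numerical values of $t$,
proves \eqref{sun}, and gives a converse. In Section~\ref{s5} we take $t=(-1)^d/16$ and reach the modulus
$(pN)^{7-d}\cb$, which gains two powers of $p$ over \cite[Theorem~5]{HHT} already for $N=1$.

\section{Results concerning $p$-adic power series}\label{s2}

Write $\ord$ for the $p$-adic valuation. For an integer $k$ put
$$\langle k\rangle=\min\{\ord(p^j/j!):\ j\ge\max(k,0)\}.$$
This function is nondecreasing and subadditive, $\langle k\rangle\ge k/2$, and
$\langle k\rangle=k$ for $0\le k<p$.

Let $\D_e$ be the set of power series over $\Zp$, in one or two variables, whose coefficients of
total degree $k$ are divisible by $p^{\langle k+e\rangle}$. These series converge when the variables
have absolute value less than $p^{1/2}$. By Strassman's theorem, it suffices to check an identity
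between them on an infinite subset of $\Zp$, or on a product of two such subsets.
We have $\D_e\D_f\subset\D_{e+f}$ and $p\in\D_1$. A polynomial of degree $m$ over $\Zp$ lies in
$\D_{-m}$, and each $\D_e$ is stable under affine substitutions over $\Zp$.

Let $\Zp\langle s\rangle$ be the ring of series in $\Zp[[s]]$ whose coefficients tend to $0$.
Define $\A_e\subset\D_e[[s]]$ like $\D_e$, with coefficient ring $\Zp\langle s\rangle$ in place of $\Zp$.

We say that $f/(\lambda_1\cdots\lambda_m)$ has \emph{weight} $e$ if $f\in\D_{e-m}$ and each $\lambda_i$
is a linear polynomial over $\Zp$ in which some variable has a unit coefficient. Functions of weight $e$
form a $\Zp$-module, and weights add under multiplication. For example, $p/(pX+i)$ has weight $1$
for every integer $i$, whether or not $p\mid i$.

\begin{lemma}\label{L1}
{\rm(a)} A function of weight $e$ with no pole along any of the sets $\lambda_i=0$ lies in $\D_e$.

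{\rm(b)} If $f\in\D_e[[s]]$ takes values in $\Zp\langle s\rangle$ on an infinite subset of $\Zp$
(in two variables, on a product of two such subsets), then $f\in\A_e$.
\end{lemma}
\begin{proof}
(a) After an affine substitution, $\lambda_m$ is one of the variables. It divides the numerator $f$,
and $f/\lambda_m\in\D_{e-m+1}$. Now use induction on $m$.

(b) Consider the Banach space of bounded series in $s$ over $\mathbb Q_p$ modulo those whose
coefficients tend to $0$. The image of $f$ is a power series over this space which converges on
$\Zp$ and whose zeros have an accumulation point. Expanding at that point shows that the image is
zero. In two variables, apply this argument twice.
\end{proof}

Let $\zeta_p(k)=L_p(k,\omega_p^{1-k})$ be the Kubota--Leopoldt zeta values, and put $z_k=p^k\zeta_p(k)$.
Sums involving $z_k$ always run over odd $k\ge3$. We use the following known facts.
\begin{enumerate}
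\item[(i)] (\cite[Chapter~11]{Coh}) For $X\in\Zp$, Morita's gamma function satisfies
$\Gamma_p(pX)\equiv1\pmod p$ and $\log\Gamma_p(pX)=\text{const}\cdot X-\sum z_kX^k/k$.
We have $p(k-1)\zeta_p(k)\in\Zp$, and $\zeta_p(k)\in\Zp$ unless $p-1\mid k-1$.
Also $\zeta_p(k)\equiv B_{p-k}/k\pmod p$ for odd $k$ with $3\le k\le p-2$.
\item[(ii)] (\cite{Col}) Let $\ell_k(\xi)=\sum_{j\ge1,\,p\nmid j}\xi^j/j^k$. Then
$$(1-\xi^{p^r})\,\ell_k(\xi)\equiv\sum_{j<p^r,\ p\nmid j}\xi^j/j^k\pmod{p^r},$$
so $\ell_k$ lies in $\Zp\langle y\rangle$, where $y=\xi/(\xi-1)$, and is defined for $|\xi-1|\ge1$.
It satisfies $\ell_k(1/\xi)=(-1)^{k-1}\ell_k(\xi)$ and, for $k\ge2$ and $p\nmid m$,
$$\sum_{\xi^m=1,\ \xi\ne1}\ell_k(\xi)=(m^{1-k}-1)\zeta_p(k).$$
\item[(iii)] (\cite{Wa}) For $p>7$ the sums $H(r)=\sum_{j=1}^{p-1}j^{-r}$ satisfy
$$pH(1)\equiv-z_3-z_5-z_7,\qquad p^3H(3)\equiv-6z_5-15z_7\pmod{p^9}.$$
\end{enumerate}

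Define
\begin{gather*}
G(a,b)=\exp\sum\frac{z_k}{k}\bigl((a+b)^k-a^k-b^k\bigr),\\
\rho(X)=G\Bigl(\frac X2,\frac X2\Bigr),\qquad
Q(\nu,\mu)=\frac{1}{\rho(\mu)}\,G\Bigl(\frac{\mu+\nu}2,\frac{\mu-\nu}2\Bigr).
\end{gather*}
Then $\rho(-X)=1/\rho(X)$ and
\begin{equation}\label{rho}
\rho(X)=1+\tfrac14z_3X^3+\tfrac3{16}z_5X^5+\tfrac1{32}z_3^2X^6+\tfrac9{64}z_7X^7+O(X^8).
\end{equation}
For odd $M\ge1$ let $P(\nu,M)=\prod_{m<M}(1-\nu^2/m^2)$, where $m$ runs over positive odd integers.
A direct computation gives $1/P(N,N)=\cb(-16)^{-n}$.

\begin{lemma}\label{L2}
The series $G^{\pm1}$, $\rho^{\pm1}$ and $Q^{\pm1}$ lie in $\D_0$. For integers $a,b\ge0$,
odd $M\ge1$ and $n'=(pN-1)/2$,
\begin{gather}
\binom{a+b}{a}=G(a,b)\binom{pa+pb}{pa},\qquad P(p\nu,pM)=Q(\nu,M)P(\nu,M),\label{jac}\\
\binom{2n'}{n'}16^{-n'}=\chi\,\rho(N)\cb16^{-n}.\label{morley}
\end{gather}
\end{lemma}
\begin{proof}
The series whose part of degree $k$ is divisible by $p^k/k!$ for all $k$ form a subring of $\D_0$.
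By the exponential formula, this subring contains $\exp f$ whenever it contains $f$ and $f(0)=0$.
So it suffices to check that $(k-1)!\,\zeta_p(k)((a+b)^k-a^k-b^k)$ has coefficients in $\Zp$.
By (i), only the case $p-1\mid k-1$ matters. Then either $k=p$ and $p$ divides the last factor, or
$k\ge2p-1$ and $p\mid(k-2)!$.

By (i), $G(a,b)=\Gamma_p(pa)\Gamma_p(pb)/\Gamma_p(pa+pb)$ and $\Gamma_p(pX)\Gamma_p(-pX)=1$.
The first identity follows from $(pa)!=(-p)^aa!\,\Gamma_p(pa)$. Next, $P(p\nu,pM)/P(\nu,M)$ is the
product of $(m+p\nu)/m$ over odd $m$ with $|m|<pM$ and $p\nmid m$. For $\nu\in\Zp$ it equals
$$
\frac{\Gamma_p(p(\nu+M)/2)\,\Gamma_p(-pM/2)}{\Gamma_p(p(\nu-M)/2)\,\Gamma_p(pM/2)}=Q(\nu,M).
$$
Taking $\nu=M=N$ gives \eqref{morley}, since $Q(N,N)=1/\rho(N)$.
\end{proof}

\section{Polynomial congruences of arbitrary length}\label{s3}

We expand at $t=\infty$. Put $s=1/(16t)$, $s'=1/(16\tau)$ and $\kappa=v_p(x)/x^p\in1+ps\mathbb Z[s]$.
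Since $v_p^2-4=(x^2-4)u_p^2$, we have $1-4\tau=(1-4t)\beta^2$, and
$$
s'=\frac{s^p}{\kappa^2},\qquad \frac1\alpha=\frac{\chi s^{(p-1)/2}}{\kappa},\qquad
\frac\beta\alpha=\frac{\sqrt{1-4s'}}{\sqrt{1-4s}} .
$$
These three series, as well as $\kappa^{\pm1}$ and $p^{-1}\log\kappa$, lie in $\Zp\langle s\rangle$.
In this section a congruence means that the difference of the two sides is divisible by the modulus in
$\Zp\langle s\rangle[t]$. It may therefore be evaluated at any $t\in\mathbb C_p$ with $|t|=1$.

Set $V(N;t)=N\cb t^n$ and
$$
E(X;s)=\sum_{i\ge0}\frac{\binom{2i}{i}s^i}{X-2i},\qquad
I(X,Y;s)=\sum_{i,l\ge0}\frac{\binom{2i}{i}\binom{2l}{l}s^{i+l}}{(X-2i)(X+Y-2i-2l)} .
$$
As in the construction of $\ell_k$, we subtract from these series their pullbacks under Frobenius. Let
$$
r_0(Y)=\kappa^Y/\rho(Y),\qquad r_1(Y)=\rho(Y)(4^{p-1}\kappa)^Y/\alpha,
$$
and for $\delta=0,1$ let
\begin{align*}
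K_\delta(Y)&=pE(pY-\delta;s)-r_\delta(Y)E(Y-\delta;s'),\qquad C_\delta=\sqrt{1-4s'}\,K_\delta,\\
\Lambda_\delta(X,Y)&=\frac{p^2I(pX,pY-\delta;s)}{r_0(X)}-r_\delta(Y)I(X,Y-\delta;s')-K_\delta(Y)E(X;s').
\end{align*}

\begin{theorem}\label{T1}
For every odd prime $p$,
$$r_\delta\in\A_0,\qquad K_\delta/\sqrt{1-4s},\ C_\delta\in\A_1,\qquad\Lambda_\delta\in\A_2.$$
Let $r_{\delta,d}$ and $C_{\delta,d}$ be the coefficients of $(-Y)^d$ in $r_\delta$ and $C_\delta$, and let
$\Lambda_{\delta,j,d}$ be that of $X^j(-Y)^d$ in $\Lambda_\delta$. Then for all odd $N\ge1$ and all $d\ge0$,
\begin{align}
U(pN;t)&=\beta\,U(N;\tau)+\alpha V(N;\tau)\frac{K_0(N)}{r_0(N)\sqrt{1-4s}},\label{eU}\\
\frac{p^{d+1}}{\alpha}S_d(pN;t)&=\sum_{i=0}^dr_{0,d-i}S_i(N;\tau)\notag\\
&\qquad+C_{0,d}U(N;\tau)+V(N;\tau)\sum_{j\ge0}\Lambda_{0,j,d}N^j,\label{eS}\\
\frac{p^{d+1}}{2^{d+1}\alpha}T_{d+1}(pN;t)&=\sum_{i=0}^d\frac{r_{1,d-i}}{2^{i+1}}T_{i+1}(N;\tau)-r_{1,d+1}\notag\\
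&\qquad+C_{1,d}U(N;\tau)+V(N;\tau)\sum_{j\ge0}\Lambda_{1,j,d}N^j.\label{eT}
\end{align}
If $m\ge1$ and $p>m+d+1$, then keeping only the terms with $j<m-1$ gives $S_d(pN;t)$ and
$T_{d+1}(pN;t)$ modulo $(pN)^m\cb$.
\end{theorem}
\begin{proof}
Comparing residues gives the partial fraction decomposition
$$
g_j(X):=\frac{4^j}{X}\prod_{i=1}^j\frac{X-2i+1}{X-2i}
=\sum_{i=0}^j\frac{\binom{2i}{i}\binom{2j-2i}{j-i}}{X-2i}.
$$
Hence
\begin{equation}\label{EI}
\frac{E(X;s)}{\sqrt{1-4s}}=\sum_jg_j(X)s^j,\qquad I(X,Y;s)=\sum_j\frac{g_j(X)s^j}{X+Y-2j}.
\end{equation}
The product $V(N;t)g_j(N)s^j$ equals $\binom{2n-2j}{n-j}t^{n-j}$ for $j\le n$ and vanishes for $j>n$. So
\begin{equation}\label{UW}
U(N;t)=\frac{V(N;t)E(N;s)}{\sqrt{1-4s}},\quad
W(N,Y;t):=\sum_{k=0}^n\frac{\binom{2k}{k}t^k}{2k+1+Y}=V(N;t)I(N,Y;s).
\end{equation}
Lemma~\ref{L2} shows that $r_0^{\pm1},r_1\in\A_0$. It also gives, for $i,k\ge0$ and $\delta=0,1$,
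\begin{align}
\tbinom{2i'}{i'}s^{i'}&=r_\delta(2i+\delta)\tbinom{2i}{i}s'^{\,i}
&&\text{if } 2i'+\delta=p(2i+\delta),\label{fs}\\
\tbinom{2k'}{k'}t^{k'}&=\alpha\,r_\delta(\delta-2k-1)\tbinom{2k}{k}\tau^k
&&\text{if } 2k'+1-\delta=p(2k+1-\delta).\label{ft}
\end{align}
In particular $V(pN;t)=p\alpha V(N;\tau)/r_0(N)$. With \eqref{UW}, this yields \eqref{eU} and
$$
\frac p\alpha W(pN,pY-\delta;t)=r_\delta(Y)W(N,Y-\delta;\tau)+C_\delta(Y)U(N;\tau)+V(N;\tau)\Lambda_\delta(N,Y).
$$
Moreover,
$$
W(N,Y;t)=\sum_{d\ge0}(-Y)^dS_d(N;t),\quad
W(N,Y-1;t)=\frac1Y+\sum_{d\ge0}\frac{(-Y)^d}{2^{d+1}}T_{d+1}(N;t).
$$
Thus \eqref{eS} and \eqref{eT} follow from the assertions about $K_\delta$, $C_\delta$ and $\Lambda_\delta$.
So does the last claim, because $p^{\langle j+d+2\rangle}$ then divides $\Lambda_{\delta,j,d}$.
We now prove those assertions.

The coefficient of each power of $s$ in $K_\delta$ has weight $1$. Its only possible poles are simple
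ones at $Y=2i+\delta$, and their residues vanish by \eqref{fs}. Lemma~\ref{L1}(a) gives $K_\delta\in\D_1[[s]]$.

The coefficients of $\Lambda_\delta$ have weight $2$, with at most simple poles along the lines
$X=2i$ and $X+Y=2i+\delta$. The residue of $I(X,Y;s)$ at $X=2i$ is $\binom{2i}{i}s^iE(Y;s)$.
By \eqref{fs}, the residue of $\Lambda_\delta$ there is
$$
\tbinom{2i}{i}s'^{\,i}\bigl(pE(pY-\delta;s)-r_\delta(Y)E(Y-\delta;s')-K_\delta(Y)\bigr)=0.
$$
By \eqref{EI}, the residue along $X+Y=2i+\delta$ is
$$
\frac{p\,g_{i'}(pX)s^{i'}}{r_0(X)}-r_\delta(2i+\delta-X)\,g_i(X)s'^{\,i}.
$$
Put $X=N>2i$ and multiply by $\alpha V(N;\tau)$. The result is the difference of the two sides of
\eqref{ft} for $k=n-i$. So this residue vanishes for infinitely many $X$, hence identically,
and $\Lambda_\delta\in\D_2[[s]]$.

Finally,
$$
\frac{K_\delta(Y)}{\sqrt{1-4s}}=p\sum_jg_j(pY-\delta)s^j-\frac\beta\alpha\,r_\delta(Y)\sum_jg_j(Y-\delta)s'^{\,j}.
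$$
Both sums terminate when $Y-\delta$ is a positive odd integer. By Lemma~\ref{L1}(b), this series lies
in $\A_1$. So does $C_\delta$, which is its product with $(1-4s)\beta/\alpha$.
Since $K_\delta(Y)E(X;s')=C_\delta(Y)\sum_jg_j(X)s'^{\,j}$, all the sums over $j$ in $\Lambda_\delta$ terminate when
$X$ is a positive odd integer and $Y\in\Zp\setminus\mathbb Q$. Lemma~\ref{L1}(b) gives $\Lambda_\delta\in\A_2$.
\end{proof}

To evaluate the first coefficients, let $\xi\in s\mathbb Z[[s]]$ be the root of $\xi+\xi^{-1}=2-16t$. Then
$$
s=\frac{-\xi}{(1-\xi)^2},\quad s'=\frac{-\xi^p}{(1-\xi^p)^2},\quad
\sqrt{1-4s}=\frac{1+\xi}{1-\xi},\quad \kappa=\frac{1-\xi^p}{(1-\xi)^p}.
$$
In the notation of (ii), $s=y(1-y)$, so $\Zp\langle s\rangle\subset\Zp\langle y\rangle$.
When $t$ is specialized below, the series $\ell_k$ therefore take the values given by (ii).

\begin{theorem}\label{T2}
Let $p>3$. For every odd $N\ge1$ we have, modulo $(pN)^3\cb$,
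\begin{align*}
S_0(pN;t)&\equiv\frac\alpha p\,S_0(N;\tau)+\frac{(pN)^2}{4}\cb\alpha\tau^n\bigl(\zeta_p(3)-\ell_3(\xi)\bigr),\\
U(pN;t)&\equiv\beta\,U(N;\tau)+\frac{(pN)^2}{2}\cb\alpha\tau^n\,\frac{1-\xi}{1+\xi}\,\ell_2(\xi).
\end{align*}
In particular, both congruences \eqref{main} hold, and each fails if its modulus is multiplied by $p$.
The second congruence in \eqref{main} also holds for $p=3$.
\end{theorem}
\begin{proof}
For $e=1,2$ put
$$
J_e(X;\xi)=\sum_{j\ge0}\binom Xj\frac{(-\xi)^j}{(X-2j)^e}
=\frac1{X^e}-\frac{X}{(-2)^e}\sum_{j\ge1}\frac{\xi^j}{j^{e+1}}+O(X^2).
$$
Write $x=\eta+\eta^{-1}$ with $\xi=-\eta^{-2}$. By \eqref{EI}, the operator
$\eta\,d/d\eta=\sqrt{1-4s}\;x\,d/dx$ sends $x^XI(X,0;s)$ to $x^XE(X;s)$, and the latter to
$x^X=\eta^X(1-\xi)^X$. Termwise integration gives
\begin{equation}\label{J}
E(X;s)=(1-\xi)^{-X}J_1(X;\xi),\qquad I(X,0;s)=(1-\xi)^{-X}J_2(X;\xi).
\end{equation}
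By \eqref{rho} it follows that
\begin{equation}\label{K0}
\frac{K_0(X)}{r_0(X)}=\frac{p\rho(X)J_1(pX;\xi)-J_1(X;\xi^p)}{(1-\xi^p)^X}
=\frac{p^2}{2}\ell_2(\xi)X+O(X^2).
\end{equation}
Thus $K_0(0)=0$, and so
\begin{equation}\label{La0}
\Lambda_0(X,0)=\frac{p^2\rho(X)J_2(pX;\xi)-J_2(X;\xi^p)}{(1-\xi^p)^X}
=\frac{p^3}{4}\bigl(\zeta_p(3)-\ell_3(\xi)\bigr)X+O(X^2).
\end{equation}
Insert these in \eqref{eU} and \eqref{eS}. The remaining terms are divisible by the modulus, since
$\langle3\rangle=3$ and $\langle4\rangle=4$. For $p=3$ use $K_0(0)=0$ and $\langle2\rangle=2$.
The modulus in \eqref{main} is exact because both cofactors of $(pN)^2\cb$ have nonzero image in the field $\mathbb F_p((\xi))$.
\end{proof}

By (ii), modulo $p$,
$$
\sum_{k=1}^{p-1}\frac{v_k(2-16t)}{k^3}\equiv(16t)^p\ell_3(\xi),\qquad
\sum_{k=1}^{p-1}\frac{u_k(2-16t)}{k^2}\equiv(16t)^{p-1}\frac{1-\xi}{1+\xi}\ell_2(\xi).
$$
With \eqref{morley}, this identifies the case $N=1$ with \cite[Theorem~2]{HHT}.
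The next theorem treats the sums of \cite[Theorem~3]{HHT}.

\begin{theorem}\label{T3}
Let $p>3$, $\sigma^2=\xi$ and $o_k=\ell_k(\sigma)-\ell_k(-\sigma)$. For every odd $N\ge1$ we have,
modulo $(pN)^2\cb$,
\begin{align*}
S_1(pN;t)&\equiv\frac{\alpha}{p^2}S_1(N;\tau)-\frac\alpha p\,\ell_1(\xi)S_0(N;\tau)\\
&\qquad-\frac\beta2\,\frac{1+\xi}{1-\xi}\,\ell_2(\xi)U(N;\tau)
+\frac{p\alpha}{4}\bigl(\zeta_p(3)-\ell_3(\xi)\bigr)V(N;\tau),\\
T_1(pN;t)&\equiv\frac1pT_1(N;\tau)+\frac2p\log4^{p-1}+2\ell_1(\xi)\\
&\qquad-(\sigma^p+\sigma^{-p})\,o_1U(N;\tau)+p(\sigma^p-\sigma^{-p})\,o_2V(N;\tau).
\end{align*}
\end{theorem}
\begin{proof}
The double series for $I$ shows that $I(X,Y;s)+I(Y,X;s)=E(X;s)E(Y;s)$. Hence
$$
\Lambda_\delta(X,Y)=\frac{pE(pY-\delta;s)K_0(X)-p^2I(pY-\delta,pX;s)}{r_0(X)}+r_\delta(Y)I(Y-\delta,X;s').
$$
Setting $X=0$ and using $K_0(0)=0$, we get
\begin{equation}\label{sym}
\Lambda_0(0,Y)=-r_0(Y)\Lambda_0(Y,0),\qquad
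\Lambda_1(0,0)=\frac{I(-1,0;s')}{\alpha}-p^2I(-1,0;s).
\end{equation}
Since $\log\kappa=p\ell_1(\xi)$, formulae \eqref{K0}--\eqref{sym} give
$$
r_{0,1}=-p\ell_1(\xi),\quad \alpha C_{0,1}=-\frac{p^2\beta}{2}\,\frac{1+\xi}{1-\xi}\ell_2(\xi),\quad
\Lambda_{0,0,1}=\frac{p^3}{4}\bigl(\zeta_p(3)-\ell_3(\xi)\bigr).
$$
The first congruence is now \eqref{eS} with $d=1$ and $m=2$.

For the second, note that $\alpha=(\sigma^p-\sigma^{-p})/(\sigma-\sigma^{-1})$. By \eqref{J},
$$
E(-1;s)=(\sigma-\sigma^{-1})\sum_{j\text{ odd}}\frac{\sigma^j}{j},\qquad
I(-1,0;s)=-(\sigma-\sigma^{-1})\sum_{j\text{ odd}}\frac{\sigma^j}{j^2}.
$$
Therefore $2\alpha C_{1,0}=-p(\sigma^p+\sigma^{-p})o_1$ and $2\alpha\Lambda_{1,0,0}=p^2(\sigma^p-\sigma^{-p})o_2$.
Also $\alpha r_{1,0}=1$ and $\alpha r_{1,1}=-\log(4^{p-1}\kappa)$. Apply \eqref{eT} with $d=0$ and $m=2$.
\end{proof}

\section{Some numerical consequences}\label{s4}

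At a fixed point of $t\mapsto\tau$, the same sum appears on both sides of \eqref{main}.
The following corollary contains Sun's conjecture \eqref{sun}.

\begin{corollary}\label{C1}
Let $p>3$ and $16t\in\{1,2,3\}$. For every odd $N\ge1$ we have, modulo $(pN)^2\cb$,
$$
S_0(pN;t)\equiv\frac1p\left(\frac{-t}{p}\right)S_0(N;t),\qquad
U(pN;t)\equiv\left(\frac{1-4t}{p}\right)U(N;t).
$$
If $16t\in\{1,2\}$, the second congruence also holds for $p=3$.
\end{corollary}
\begin{proof}
Here $\xi$ is a root of unity of order $6$, $4$ or $3$. So $\xi^p=\xi^{\pm1}$, which gives $\tau=t$ and
$\alpha^2=\beta^2=1$. The signs are determined by $\alpha\equiv(-t)^{(p-1)/2}$ and
$\beta\equiv(1-4t)^{(p-1)/2}\pmod p$. For $p=3$ use $\alpha=3-16t$ and $\beta=1-16t$.
\end{proof}

For other rational $t$, the second congruence fails once $N$ is sufficiently divisible by $p$.

\begin{corollary}
Let $t\in\mathbb Q$, with $t$ and $1-4t$ both $p$-adic units and $16t\notin\{1,2,3\}$.
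Then $\tau\ne t$, and whenever $\ord(p^2N)>\ord(\tau-t)$,
$$
\ord\Bigl(U(pN;t)-\Bigl(\frac{1-4t}{p}\Bigr)U(N;t)\Bigr)=\ord\Bigl(N\cb(\tau-t)\Bigr).
$$
\end{corollary}
\begin{proof}
If $\tau=t$, then $\xi^p=\xi^{\pm1}$, so the rational number $2-16t=\xi+\xi^{-1}$ is an integer in
$[-2,2]$. This is excluded. Note that $\tau\equiv t\pmod p$.

Let $\varepsilon=(\frac{1-4t}{p})$ and $q(X)=\sqrt{(1-4X)/(1-4t)}\in1+(X-t)\Zp[[X-t]]$.
Then $\beta=\varepsilon q(\tau)$, and
$$
\frac{d}{dX}\bigl(q(X)U(N;X)\bigr)=-\frac{2q(X)V(N;X)}{1-4X}
$$
is $N\cb$ times a unit of $\Zp[[X-t]]$. Integrating from $t$ to $\tau$ shows that
$\beta U(N;\tau)-\varepsilon U(N;t)$ has the stated valuation. Now apply \eqref{main}.
\end{proof}

The congruences for Fibonacci and Lucas numbers in \cite[Theorem~4]{HHT} also extend to all lengths.

\begin{corollary}
Let $p>5$. For every odd $N\ge1$ we have, modulo $(pN)^2\cb$,
\begin{align*}
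\sum_{k=0}^{(pN-1)/2}\frac{\binom{2k}{k}F_{2k+1}}{(2k+1)16^k}&\equiv
\frac\chi p\left(\frac p5\right)\sum_{k=0}^{n}\frac{\binom{2k}{k}F_{2k+1}}{(2k+1)16^k},\\
\sum_{k=0}^{(pN-1)/2}\frac{\binom{2k}{k}L_{2k+1}}{(2k+1)16^k}&\equiv
\frac\chi p\sum_{k=0}^{n}\frac{\binom{2k}{k}L_{2k+1}}{(2k+1)16^k}.
\end{align*}
\end{corollary}
\begin{proof}
The numbers $x=(1\pm\sqrt5)/2$ are $2\cos(\pi/5)$ and $2\cos(3\pi/5)$. So $v_p$ fixes them if
$(\frac p5)=1$ and interchanges them otherwise. Multiply the first congruence in \eqref{main} by $x$,
use $x\alpha=\chi v_p(x)$, and apply Binet's formulae.
\end{proof}

\section{The two special cases}\label{s5}

In this section $p>5$. For $t=1/16$ we have $\tau=t$, $\alpha=\chi$ and $\kappa=1$, and $\xi=\omega$ is a
primitive sixth root of unity. The relation $1-\omega=\omega^{-1}$ produces an extra symmetry.

\begin{lemma}\label{L3}
For $t=1/16$ we have $C_{0,2}=0$ and
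$$
X\Lambda_0(X,0)=\frac{z_3}{6}X^2+\frac{19z_5}{96}X^4+\frac{z_3^2}{48}X^5+\frac{493z_7}{3072}X^6+O(X^7).
$$
\end{lemma}
\begin{proof}
Let $a+b+c=0$. Then $G=G(a,b)$ is symmetric in $a,b,c$. Put
$$
\Phi(a,b;\xi)=\sum_{j\ge0}\binom bj\frac{(-\xi)^j}{a+j},\qquad
\Phi^*(a,b;\xi)=\frac{p\Phi(pa,pb;\xi)-G\,\Phi(a,b;\xi^p)}{(1-\xi^p)^b}.
$$
For the moment let $\xi$ be a variable. With $y=\xi/(\xi-1)$ we have $\kappa=y^p+(1-y)^p$, and
Pfaff's transformation gives
$$
\Phi^*=\kappa^{-b}\sum_j\frac{p\,(-pb)_j}{(pa)_{j+1}}\,y^j
-G\sum_j\frac{(-b)_j}{(a)_{j+1}}\Bigl(\frac{y^p}{\kappa}\Bigr)^j,
$$
where $(a)_j$ is the rising factorial. Each ratio $(i-pb)/(i+pa)$ has weight $0$, so the coefficient of
each power of $y$ has weight $1$. The residue at $a=-j$ is a multiple of
$\binom{pb}{pj}-G(-j,b)\binom bj$. This vanishes by \eqref{jac}, since $G(-j,b)=1/G(j,b-j)$.
Both sums terminate for positive integers $a,b$. By Lemma~\ref{L1}, $\Phi^*\in\A_1$, with $y$ in place of $s$.
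We may therefore set $\xi=\omega^{\pm1}$.

For a positive integer $b$ and generic $a$, reversing the sum gives
$\Phi(a,b;\xi)=-(-\xi)^b\Phi(c,b;1/\xi)$. Hence $\Phi^*(a,b;\omega^{-1})=-\Phi^*(c,b;\omega)$.
For positive integers $a,b$, integration by parts in
$\xi^a\Phi(a,b;\xi)=\int_0^\xi X^{a-1}(1-X)^b\,dX$ gives
$$
a\,\xi^a\Phi(a,b;\xi)+b(1-\xi)^b\Phi(b,a;1-\xi)=\xi^a(1-\xi)^b+\binom{a+b}{a}^{-1}.
$$
Apply this to $(pa,pb,\omega)$ and to $(a,b,\omega^p)$. Since $1-\omega^p=\omega^{-p}=(1-\omega)^p$,
formula \eqref{jac} yields
$$a\Phi^*(a,b;\omega)+b\Phi^*(b,a;\omega^{-1})=1-G.$$

As $\Phi^*$ vanishes at $b=0$, we can write $\Phi^*(a,b;\omega)=bf(a,b,c)$. The quotient
$\Theta=(1-G)/(abc)$ is a symmetric power series, and the two relations combine to
$f(a,b,c)-f(c,a,b)=c\,\Theta$. So $f-(c-a)\Theta/3$ is invariant under cyclic permutations, that is,
\begin{equation}\label{f}
f=\frac{c-a}{3}\,\Theta+f_1+(a-b)(b-c)(c-a)f_2,
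\end{equation}
where $f_1$ and $f_2$ are power series in $a^2+b^2+c^2$ and $abc$.

On the line $b=0$, the definitions give
$$
\Theta=\sum z_ka^{k-3},\qquad f=-a\Theta-\sum_{k\ge2}(-a)^{k-2}p^k\ell_k(\omega).
$$
By (ii), $2\ell_k(\omega)=(1-2^{1-k})(1-3^{1-k})\zeta_p(k)$ for odd $k\ge3$. Taking the part of \eqref{f} that is odd
in $a$, we find
$$
2a^3f_2(a,0,-a)=\sum\Bigl(\frac13-\frac{(1-2^{1-k})(1-3^{1-k})}{2}\Bigr)z_ka^{k-2}.
$$
Hence, up to terms of degree at least $3$,
$$f_2=-\frac{7}{108}z_5-\frac{205}{5184}z_7(a^2+b^2+c^2).$$

Now take $a=c=-X/2$ and $b=X$, and let $\partial_a$ be the derivative at fixed $b$.
On this line $G=1/\rho(X)$, and $\partial_a$ annihilates symmetric series. So \eqref{La0} and \eqref{f} give
$$
X\Lambda_0(X,0)=-\frac{X\rho(X)}{4}\,\partial_a\Phi^*=\frac23\cdot\frac{\rho(X)-1}{X}-\frac98X^4\rho(X)f_2,
$$
and the expansion follows from \eqref{rho}. On the same line \eqref{K0} reads
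$K_0(X)=-\Phi^*/2=-Xf_1/2$, which has no term in $X^2$.
\end{proof}

The point $t=-1/16$ is not fixed by $t\mapsto\tau$, and we argue differently. With $m$ running over positive odd
integers, put
$$
Z(\nu,M)=\sum_{m<M}\frac{1}{m^3P(\nu,m+2)},\quad
D(\nu,M)=\sum_{m<M}\frac{1}{m^2P(\nu,m+2)}=\frac{P(\nu,M)^{-1}-1}{\nu^2}.
$$
The finite form of the series for $\pi^2/10$, derived in \cite[Section~5]{HHT} from Zagier's argument in \cite{Le},
can be written as
\begin{equation}\label{zag}
5S_1\bigl(N;-\tfrac1{16}\bigr)=4\sum_{m<N}\frac1{m^2}-2D(N,N)-2NZ(N,N)+\frac{5}{N^2P(N,N)}.
\end{equation}
Let $-h(\mu)$ be the coefficient of $\nu^2$ in $Q(\nu,\mu)$. By the definition of $Q$ and by \eqref{jac},
$$
h(\mu)=\sum\frac{k-1}{2^k}z_k\mu^{k-2},\qquad h(M)=\sum_{m<pM,\ p\nmid m}\frac{p^2}{m^2}.
$$

\begin{lemma}\label{L4}
There is a series $\Psi(\nu,\mu)\in\D_3$ such that, for all odd $M\ge1$,
\begin{equation}\label{Z}
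p^3Z(p\nu,pM)-Z(\nu,M)=\frac{2h(\nu)}{\nu}+\frac{\Psi(\nu,M)}{P(\nu,M)}.
\end{equation}
It satisfies $\Psi(X,X)=\frac14z_3-\frac18z_5X^2+\frac1{32}z_3^2X^3-\frac{31}{128}z_7X^4+O(X^5)$.
\end{lemma}
\begin{proof}
Write $Z^*(\nu,M)$ for the left side of \eqref{Z}. Let $\Delta f(\mu)=f(\mu+2)-f(\mu)$, let
$x_i=p/(p\mu+2i)$ for $1\le i<p$, and let $\pi_k=\sum_ix_i^k$. Then $\Delta h=\pi_2$. By \eqref{jac},
$$
Z^*(\nu,M+2)-Z^*(\nu,M)=\frac{R(\nu,M)}{M^2P(\nu,M+2)},
$$
where
$$
R=\frac{Q^{-1}-1}{\mu}+\frac{\mu^2}{Q}\sum_{i=1}^{p-1}x_i^3\prod_{l=1}^{i}(1-\nu^2x_l^2)^{-1}.
$$
The series $R$ is even in $\nu$, and it lies in $\D_1$ because $Q(\nu,0)=1$. Define
$$\Psi=\sum_{i\ge0}\nu^{-2i-2}(-\mu^2\Delta)^iR .$$
This is an even Laurent series in $\nu$ over $\Zp\langle\mu\rangle$. The operator $\mu^2\Delta$ maps $\D_e$ into $\D_{e-1}$,
so the coefficient of $\nu^j\mu^k$ in $\Psi$ is divisible by $p^{\langle j+k+3\rangle}$.
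In particular, $\Psi$ converges on the annulus $1<|\nu|<p^{1/2}$ in $\mathbb C_p$, uniformly for $|\mu|\le1$. It satisfies
\begin{equation}\label{de}
\nu^2\Psi+\mu^2\Delta\Psi=R .
\end{equation}
This equation says that $Z^*(\nu,M)-\Psi(\nu,M)/P(\nu,M)$ does not depend on $M$. Its value is the even
Laurent series $Z_\infty(\nu)=-\Psi(\nu,1)$.

Fix $\nu$ in the annulus. Each factor of $P(\nu,M)$ has absolute value at least $|\nu|^2$. So, as $M\to\infty$,
we have $1/P(\nu,M)\to0$ and $Z^*(\nu,M)\to Z_\infty(\nu)$. By \eqref{jac} and the relation
$$\frac{P(\nu+2,M)}{P(\nu,M)}=\frac{\nu+M}{\nu+2-M},$$
also $1/P(p\nu+2i,pM)\to0$ for $0\le i\le p$. The same relation shows, term by term, that
$$
(\nu+2)Z(\nu+2,M)-\nu Z(\nu,M)=-D(\nu,M)-D(\nu+2,M).
$$
Sum this identity over the arguments $(p\nu+2i,pM)$ with $0\le i<p$, multiply by $p^2$, subtract the identity
at $(\nu,M)$, and let $M\to\infty$. The result is
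$$
(\nu+2)Z_\infty(\nu+2)-\nu Z_\infty(\nu)=\sum_{i=1}^{p-1}\frac{2p^2}{(p\nu+2i)^2}=2h(\nu+2)-2h(\nu).
$$
Thus the odd Laurent series $\nu Z_\infty-2h$ has period $2$. Since $2p^r\to0$, its derivative vanishes,
so the series is zero. This proves \eqref{Z} on the annulus.

By \eqref{jac}, $P(\nu,M)Z^*(\nu,M)$ is a power series in $\nu$ converging for $|\nu|<p^{1/2}$.
Hence $\Psi(\nu,M)$ contains no negative powers of $\nu$ for any odd $M$, and neither does $\Psi$.
So $\Psi\in\D_3$, and \eqref{Z} holds on the whole disc.

It remains to expand $\Psi=\Psi_0(\mu)+\Psi_2(\mu)\nu^2+\cdots$. Modulo $\mu^2$, equation \eqref{de} gives
$\nu^2\Psi\equiv\varphi+\mu\varphi^2/2$, where $\varphi=\sum2^{1-k}z_k\nu^{k-1}$. So
$$
\Psi\equiv\tfrac14z_3+\tfrac1{16}z_5\nu^2+\tfrac1{32}z_3^2\nu^2\mu+\tfrac1{64}z_7\nu^4
$$
modulo $\mu^2$ and terms of degree at least $5$. Since $x_i'=-x_i^2$, we have $\Delta h'=-2\pi_3$ and
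$\Delta h'''=-24\pi_5$. The coefficient of $\nu^0$ in \eqref{de} gives $\Delta\Psi_0=\pi_3$. Hence
$\Psi_0+h'/2$ is constant, and
$$\Psi_0=\tfrac14z_3-\tfrac3{16}z_5\mu^2-\tfrac{15}{128}z_7\mu^4+O(\mu^6).$$
The coefficient of $\nu^2$ in \eqref{de} gives
$$
\Delta\Psi_2=q+h\pi_3+\sum_{l\le i}x_l^2x_i^3,\qquad
q=\frac{h-\mu\Psi_0}{\mu^3}=\tfrac5{16}z_5+\tfrac{21}{128}z_7\mu^2+\cdots,
$$
where $q$ is even. The substitution $\mu\mapsto-2-\mu$ sends $x_i$ to $-x_{p-i}$. Subtracting the
substituted equation from the original one, we obtain
$$
\Delta\bigl(\Psi_2(\mu)+\Psi_2(-\mu)\bigr)=-\Delta q-\pi_3\Delta h+\pi_2\pi_3+\pi_5=-\Delta\bigl(q+h'''/24\bigr).
$$
So the coefficient of $\nu^2\mu^2$ in $\Psi$ is $-\frac12(\frac{21}{128}+\frac{15}{128})z_7=-\frac9{64}z_7$.
All terms of degree at most $4$ are now known, and we set $\nu=\mu=X$.
\end{proof}

\begin{theorem}\label{T4}
Let $p>7$, let $N\ge1$ be odd, and put $L=pN$. Then, modulo $L^7\cb$,
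\begin{multline*}
S_0\bigl(pN;\tfrac1{16}\bigr)-\frac\chi p\,S_0\bigl(N;\tfrac1{16}\bigr)\\
\equiv\frac{\chi\cb}{16^n}\Bigl(\frac{\zeta_p(3)}{6}L^2+\frac{19\zeta_p(5)}{96}L^4
+\frac{\zeta_p(3)^2}{48}L^5+\frac{493\zeta_p(7)}{3072}L^6\Bigr),
\end{multline*}
and, modulo $L^6\cb$,
\begin{multline*}
S_1\bigl(pN;-\tfrac1{16}\bigr)-\frac1{p^2}S_1\bigl(N;-\tfrac1{16}\bigr)\\
\equiv\frac{\cb}{(-16)^n}\Bigl(\frac{\zeta_p(3)}{20}L+\frac{13\zeta_p(5)}{80}L^3
+\frac{\zeta_p(3)^2}{160}L^4+\frac{29\zeta_p(7)}{160}L^5\Bigr).
\end{multline*}
For $p=7$, the first two terms on the right give congruences modulo $L^5\cb$ and $L^4\cb$, respectively.
\end{theorem}
\begin{proof}
By \eqref{eS}, the first difference equals $\chi p^{-1}\cb16^{-n}N\Lambda_0(N,0)$, and
$X\Lambda_0(X,0)\in\D_1$. By \eqref{zag}, \eqref{jac} and \eqref{Z} with $\nu=M=N$, the second difference equals
$$
\frac{\cb}{5p^2(-16)^n}\Bigl(3\,\frac{\rho(N)-1}{N^2}-2N\Psi(N,N)\Bigr),
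$$
and the bracket is the value at $N$ of a series in $\D_2$. Insert the expansions from \eqref{rho} and
Lemmas~\ref{L3} and~\ref{L4}. The remaining terms are divisible by the stated moduli, since
$\langle8\rangle=8$ for $p>7$ and $\langle6\rangle=6$ for $p=7$.
\end{proof}

Take $N=1$, subtract the last terms $\chi\rho(1)/p$ and $\rho(1)/p^2$ of the two sums, and apply (i) and (iii).
This gives the following refinement of \cite[Theorem~5]{HHT}.

\begin{corollary}
For every prime $p>7$,
\begin{align*}
\chi\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}{k}}{16^k(2k+1)}&\equiv
\frac{H(1)}{12}-\frac{p^2H(3)}{64}-\frac{pH(1)^2}{96}-\frac{403\,p^6B_{p-7}}{21504}\pmod{p^7},\\
\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}{k}}{(-16)^k(2k+1)^2}&\equiv
\frac{H(1)}{5p}-\frac{7pH(3)}{240}-\frac{H(1)^2}{40}-\frac{9\,p^5B_{p-7}}{320}\pmod{p^6}.
\end{align*}
\end{corollary}

Modulo $p^4$, the second right-hand side is $H(1)/(5p)+\frac7{200}p^3B_{p-5}$. The 2011 preprint of
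\cite{HHT} has $\frac7{20}$ here; the case $p=11$ confirms $\frac7{200}$.

We end with an example for $d=2$. For $N=1$ it is the reduction modulo $p^2$ of a congruence
conjectured modulo $p^3$ in \cite[Conjecture~5.1]{S1} and studied in \cite{Ta}.

\begin{corollary}
For $p>5$ and every odd $N\ge1$,
$$
S_2\bigl(pN;\tfrac1{16}\bigr)\equiv\frac{\chi}{p^3}\,S_2\bigl(N;\tfrac1{16}\bigr)
\quad\Bigl(\operatorname{mod}\ (pN)^2\cb\Bigr).
$$
\end{corollary}
\begin{proof}
Here $r_0=1/\rho$, so $r_{0,1}=r_{0,2}=0$. By Lemma~\ref{L3} and \eqref{sym}, also
$C_{0,2}=\Lambda_{0,0,2}=0$. Apply \eqref{eS} with $d=m=2$.
\end{proof}

\end{document}
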